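\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}{\mathbb{E}}

\begin{document}

\title{Parametric cooling of a Fermi gas to the collisionless limit with band-limited intensity noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that weak low-pass intensity noise acts as a three-dimensional knife for a noninteracting Fermi gas in a Gaussian-beam optical trap of fixed mean depth. In the limit of an elongated trap, we prove that an atom is expelled if its radial frequency enters the noise band anywhere on its axial orbit, and is left unchanged otherwise. When the magnetic axial curvature is $5/3$ of the optical one, the knife in a deep trap cuts on total energy. It then attains the lowest energy that any collisionless method can reach with the same atom number. A gas with $E=1.60\,E_F$, which single-frequency modulation has cooled to $1.3\,E_F$, is brought to $1.20\,E_F$ with half of the atoms kept, and toward $0.88\,E_F$ as the cut is lowered.
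\end{abstract}

\maketitle

Most quantum gases are prepared by forced evaporation. In a magnetic trap, a radio-frequency knife removes the atoms above a chosen energy and leaves the confinement alone~\cite{KvD}. In an optical dipole trap (ODT) one usually lowers the laser power instead, which softens the trap and slows the collisions. The stiffness can be preserved by adding a beam~\cite{Clement}, by tilting the potential~\cite{Hung,Jiao}, or by coupling to another internal state~\cite{Lopes}.

A simpler possibility is to modulate the trapping light. Because an ODT is anharmonic, hot atoms oscillate more slowly than cold ones and can be driven out selectively. This was observed with thermal gases in an optical lattice~\cite{Poli} and in a magnetic trap~\cite{Kumakura}. Li, Liu, Xu, de Melo, and Luo extended the method to a noninteracting degenerate Fermi gas in a crossed-beam ODT~\cite{Li,LiJove}. With a single modulation frequency they lowered the energy per particle from $1.6\,E_F$ to $1.3\,E_F$. Only the axial motion was cooled, and they estimated that $1.3\,E_F$ is the limit of such one-axis cooling. We know of no better collisionless result for this method. It has remained open whether intensity modulation can cool all three directions, and how low it can go.

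In this letter, we answer both questions for an axially symmetric ODT by replacing the single frequency with noise whose spectrum ends at a frequency $\Omega_c$. We determine exactly which atoms survive, and we find a trap shape for which the survivors form the coldest cloud allowed by Liouville's theorem. Several ingredients are known. Filtered noise is used to extract beams from storage rings~\cite{vdM} and to select ions by mass~\cite{Kelley}. Intensity noise is a familiar source of heating in an ODT~\cite{Savard}, and the diffusion and escape of oscillators under colored noise have been widely studied~\cite{Khas,Gomez,Ryan}. The lower bound that we use is Gardner's rearrangement bound~\cite{Gardner}, with loss included. The new results are the characterization of the survivors in the full Gaussian potential and the attainment of that bound. They are analytical, and no experiment or simulation is reported.

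We consider one focused beam of depth $U_0$, waist $w_0$, and Rayleigh length $z_R$, with a weak magnetic curvature along its axis and with gravity compensated. As in Ref.~\cite{Li}, the gas is noninteracting and is treated semiclassically, so its phase-space occupation obeys the Liouville equation. We set the atomic mass $m$, the depth $U_0$, and the harmonic radial frequency $\omega_r=(4U_0/mw_0^2)^{1/2}$ equal to one. Then
\begin{gather}
H=\frac{p^2}{2}+\frac{L^2}{2\rho^2}+\frac{q^2}{2}+[1+\xi(t)]\,W+\beta\zeta^2,\nonumber\\
W=-a^{-1}e^{-\rho^2/2a},\qquad a=1+\zeta^2 .
\label{H}
\end{gather}
Here $p$ and $q$ are the radial and axial momenta, $L$ is the conserved angular momentum, $\xi$ is the fractional intensity modulation, and $\beta>0$ is the ratio of the magnetic to the optical axial curvature. The coordinate $\zeta=z/z_R$ obeys $\dot\zeta=\varepsilon q$, where $\varepsilon=w_0/2z_R$ is small. We write $H_0$ for the Hamiltonian at $\xi=0$ and call an atom trapped if $H_0<0$. The trapped region has finite phase-space volume.

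The canonical rescaling $\rho\to\sqrt a\,\rho$, $p\to p/\sqrt a$ reduces the radial motion at any $\zeta$ to that at the focus. In terms of the radial action $J$ and its angle $\theta$,
\begin{equation}
H_0=\frac{q^2}{2}+\frac{h(J,L)}{a}+\beta\zeta^2,\quad
\Omega=\frac{\nu}{a},\quad \nu=\frac{\partial h}{\partial J},
\label{H0}
\end{equation}
where $\Omega$ is the oscillation frequency of $\rho$, equal to $2$ at the trap bottom. Trapped atoms have $L^2/4<e^{-1}$. For such $L\neq0$ the effective radial potential has one well behind a nondegenerate barrier. Its bound orbits fill the interval $0\le J<J_s(L)$, which ends at a separatrix.

The selectivity of the knife rests on the following property of the Gaussian profile: \emph{wherever $\nu\ge3/2$ and $J>0$, one has $h<0$ and $\partial\nu/\partial J<0$.} To prove it, set $\zeta=0$ and use H\'enon's variable $u=\rho^2/2$~\cite{Henon}. Let $Y(u)=-ue^{-u}$, denote the turning points by $u_{1,2}=c\mp d$, and put $u=c+d\,s$. Then
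\begin{gather}
\dot u^2=4[hu-L^2/4-Y(u)]=4d^2(1-s^2)Q(s),\nonumber\\
\frac{2\pi}{\nu}=\int_{-1}^{1}\frac{\mathrm{d}s}{\sqrt{(1-s^2)Q(s)}},
\label{period}
\end{gather}
where $Q=Y[u_1,u,u_2]$ is a second divided difference. Also $h=Y[u_1,u_2]=-e^{-c}[\cosh d-(c/d)\sinh d]$. The product rule for divided differences and the concavity of $-e^{-u}$ give
\begin{equation}
Q\le e^{-c}\,\frac{\sinh d}{d}\le\frac{1-e^{-2c}}{2c}.
\label{Qbound}
\end{equation}
The right side is below $9/16$ for $c\ge2/3$. Thus $\nu\ge3/2$ forces $c<2/3$, and hence $h<0$.

In this range $r(u)=-Y'''(u)=(3-u)e^{-u}$ is positive on the orbit, so $Q$ decreases with $s$. Differentiating the turning points with respect to $h$ at fixed $L$ gives $u_1'=-u_1/[2dQ(-1)]$ and $u_2'=u_2/[2dQ(1)]$. It follows that $d'>0$ and $\gamma\equiv c'/d'\ge d/c>3d/2$. We now use $Q(s)=\frac12\int Y''(c+d\,y)B_s(y)\,\mathrm{d}y$, where $B_s$ is the triangular probability density on $[-1,1]$ with apex at $s$. Equation~(\ref{period}) yields
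\begin{equation}
\left(\frac{2\pi}{\nu}\right)'=\frac{d'}{4}\int_{-1}^{1}A(y)\,r(c+d\,y)(\gamma+y)\,\mathrm{d}y,
\end{equation}
with $A(y)=\int B_s(y)(1-s^2)^{-1/2}Q^{-3/2}\,\mathrm{d}s$. For $s,y\ge0$ we have $B_s(y)\ge B_s(-y)=B_{-s}(y)$ and $Q(s)\le Q(-s)$, so $A(y)\ge A(-y)$. The period therefore increases with $h$ if $r_+(\gamma+y)+r_-(\gamma-y)>0$ for $0\le y\le1$, where $r_\pm=r(c\pm d\,y)$. This inequality holds because
\begin{equation}
\frac{r_--r_+}{r_-+r_+}=\tanh\!\Big[d\,y+\operatorname{artanh}\frac{d\,y}{3-c}\Big]\le\frac{10d}{7}<\gamma ,
\end{equation}
which proves the property. Near the trap bottom, $Q=1-(3c+d\,s)/2+O(c^2)$ and $1+h=2c+O(c^2)$. Uniformly in $L$, we thus have
\begin{equation}
\nu=2\left[1-\tfrac38(1+h)+O\big((1+h)^2\big)\right].
\label{soft}
\end{equation}

Following Ref.~\cite{Li}, we measure cooling by $E/E_F$, where $E$ is the energy per particle above the trap bottom and $E_F$ is the Fermi energy of the atoms that remain. Let $\E=H_0+1$ be the energy of one atom. The initial occupation $f_0$ is a nonincreasing function of $\E$, for example a Fermi function, and it vanishes for $\E\ge1$.

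Suppose that the gas is subjected to any time-dependent external forces of Hamiltonian form and to any losses, and ends with $N$ atoms in the original trap. Let $\mathcal N(\E)$ and $\mathcal N_0(\E)$ be the final and initial numbers of atoms below the energy $\E$. The atoms counted by $\mathcal N(\E)$ come from a region of the same phase-space volume as $\{H_0+1<\E\}$, and no such region initially holds more than $\mathcal N_0(\E)$ atoms. Hence $\mathcal N\le\min(N,\mathcal N_0)$, and
\begin{equation}
NE=\int_0^\infty\![N-\mathcal N]\,\mathrm{d}\E\;\ge\int_0^\infty\![N-\mathcal N_0]_+\,\mathrm{d}\E .
\label{bound}
\end{equation}
The right side is the energy of $f_0$ truncated sharply at $N$ atoms. Since $N$ also fixes $E_F$, no collisionless method can give a smaller $E/E_F$ than a perfect knife on total energy.

The modulation is a random train of weak pulses. Fix a band edge $3/2\le\Omega_c<2$. Choose a pulse shape $g(t)$ with $|g|\le1$ whose Fourier transform $\hat g(\omega)$ is smooth and even, positive for $|\omega|<\Omega_c$, and zero elsewhere. Truncate it to $g_\Lambda(t)=g(t)\chi(t/\Lambda)$, where $0\le\chi\le1$ is smooth, even, supported in $[-1,1]$, and equal to one near zero. As $\Lambda\to\infty$, $\hat g_\Lambda$ and its first derivative converge uniformly to those of $\hat g$. One step consists of the pulse $\xi=\pm\delta g_\Lambda$ with a random sign, followed by a pause whose length is uniform in $[0,1]$. The steps are independent and have mean duration $\bar t=2\Lambda+1/2$. Their number is drawn uniformly from $\{0,\dots,n-1\}$, and we take
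\begin{equation}
\delta^2=\varepsilon\bar t/\kappa,\qquad n=\lceil\tau/\delta^2\rceil .
\label{scaling}
\end{equation}
The constant $\kappa>0$ is arbitrary. It sets the ratio of the axial frequency to the heating rate, so these two rates need not be separated.

We call a bound radial orbit resonant if $\Omega<\Omega_c$. By the property above, the resonant orbits at given $L$ and $\zeta$ form a single interval of $J$ that extends to the separatrix. Let $\K$ be the set of radially bound atoms that never become resonant during their axial oscillation at fixed $J$. Since $h<0$ for these atoms, their axial potential increases with $|\zeta|$, and
\begin{equation}
\K=\Big\{\nu\ge\Omega_c,\;\; H_0\le\frac{h\,\Omega_c}{\nu}+\beta\Big(\frac{\nu}{\Omega_c}-1\Big)\Big\}.
\label{K}
\end{equation}
Our main result is that \emph{the occupation $f_\xi$ after the modulation satisfies}
\begin{equation}
\lim_{\tau\to\infty}\limsup_{\Lambda\to\infty}\,\limsup_{\varepsilon\to0}\;
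\av\!\int_{H_0<0}\!|f_\xi-f_0\mathbf 1_\K|\,\mathrm{d}\Gamma=0 .
\label{main}
\end{equation}
Here $\av$ averages over waveforms, $\mathbf 1_\K$ is the indicator of $\K$, and $\mathrm{d}\Gamma$ is the phase-space measure with $\zeta$ as the axial coordinate. Thus, for any tolerance, there are $\tau$ and $\Lambda$ such that in every sufficiently elongated trap the cloud in $\K$ is unchanged and all other atoms are expelled, up to that tolerance. By Markov's inequality this holds for nearly every individual waveform, so one waveform can be stored and reused. The modulation amplitude vanishes as $\sqrt\varepsilon$. The duration is at most about $2\kappa\tau/\varepsilon$, which is a fixed number of axial periods.

We derive Eq.~(\ref{main}) from the exact equations of motion, beginning with a single step. It is enough to work at fixed $L\ne0$. Indeed, the error at each $L$ is at most twice the initial atom number at that $L$, so Fatou's lemma permits the final integration over $L$. Norms and inner products are those of $L^2(\mathrm{d}\rho\,\mathrm{d}p\,\mathrm{d}\zeta\,\mathrm{d}q)$. Every trajectory map preserves this measure and acts unitarily on functions. Let $P$ be the average of the one-step evolution of the occupation. It is a contraction, and $P^*\psi$ is the mean value of an observable $\psi$ after one step.

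Let $\Phi_t$ be the flow at $\varepsilon=\xi=0$, in which $\zeta$ and $q$ are frozen. As $\varepsilon\to0$, $P$ and $P^*$ converge strongly to $R$ and $R^*$, where $Rf=\int_0^1 f\circ\Phi_{-2\Lambda-t}\,\mathrm{d}t$. By strict convexity of the norm, a function fixed by $R$ or $R^*$ is invariant under all $\Phi_t$. Such a function is independent of $\theta$ on bound orbits and, being square integrable, vanishes on unbound ones. We denote the projector onto these functions by $\Pi$.

Let $M_\pm$ be the trajectory map of a pulse of either sign. For smooth, compactly supported $\psi$, perturbation theory over the finite pulse time gives
\begin{equation}
\psi\circ\Phi_{-2\Lambda}\circ M_\pm=\psi\pm\delta X\psi+O(\delta^2).
\label{first}
\end{equation}
Here $X=\{\cdot\,,G\}$ is the Poisson bracket in $(\rho,p)$ with $G=\int_0^{2\Lambda}g_\Lambda(t-\Lambda)\,W\circ\Phi_t\,\mathrm{d}t$. If in addition $\psi=\psi(J,\zeta,q)$ is supported in $0<J<J_s$, the first-order term cancels in the average over signs, and
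\begin{gather}
P^*\psi=\psi+\delta^2b+O(\delta^3),\nonumber\\
\Pi b=\partial_J(D_\Lambda\partial_J\psi)+\kappa Z\psi,\label{second}\\
D_\Lambda=\tfrac12\overline{(\partial_\theta G)^2}=\sum_{k\ge1}k^2W_k^2\,\hat g_\Lambda(k\Omega)^2 .\nonumber
\end{gather}
The bar is the average over $\theta$, and $W_k$ are the Fourier coefficients of $W$, with $\theta$ measured from the inner turning point. The operator $Z=q\partial_\zeta-(\partial_\zeta H_0)\partial_q$ generates the axial motion at fixed $J$.

To check Eq.~(\ref{second}), note that $b$ has two sources. The pulse contributes $\frac12X^2\psi+\{\psi,G_2\}$, where $G_2$ is the second term of the Magnus expansion. The last bracket is a $\theta$ derivative and averages to zero, while $\frac12\overline{X^2\psi}=\partial_J(D_\Lambda\partial_J\psi)$. The axial drift contributes at order $\varepsilon\bar t=\kappa\delta^2$. Its average is $Z\psi$, by the adiabatic identities $\overline{\partial_\zeta J}=0$ and $\overline{\partial_\zeta W}=\partial_\zeta(h/a)$, where the derivatives under the bars are at fixed $\rho$ and $p$. Finally, the $W_k$ and their $J$ derivatives decay rapidly with $k$ on compact subsets of $0<J<J_s$. On such sets $D_\Lambda$ and $\partial_JD_\Lambda$ converge uniformly as $\Lambda\to\infty$, and the limit $D_\infty$ vanishes wherever $\Omega>\Omega_c$.

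We first show that the atoms in $\K$ are protected. Take a smooth $\psi(J,H_0)$ with compact support in the interior of $\K$ and in $J>0$, so that $Z\psi=0$. Equation~(\ref{second}) gives $P^{*j}\psi-\psi=\delta^2\sum_{i<j}P^{*i}b+O(j\delta^3)$. Splitting the sum into blocks of length $l$, we have
\begin{equation}
\Big\|\sum_{i<j}P^{*i}b\Big\|\le\frac{j}{l}\Big\|\sum_{i<l}P^{*i}b\Big\|+l\|b\| .
\end{equation}
Let $\varepsilon\to0$ and then $l\to\infty$. The mean ergodic theorem states that the averaged powers of a Hilbert-space contraction converge strongly to the projector onto its fixed vectors~\cite{Krengel}. Applied to $R^*$, it gives
\begin{equation}
\limsup_{\varepsilon\to0}\,\max_{j\le n}\|P^{*j}\psi-\psi\|\le\tau\|\partial_J(D_\Lambda\partial_J\psi)\| .
\label{protect}
\end{equation}
The right side vanishes as $\Lambda\to\infty$. For the random map $M$ of $j$ steps, unitarity gives $\av\|\psi\circ M-\psi\|^2=2\langle\psi,\psi-P^{*j}\psi\rangle$, which therefore vanishes too. The boundary of $\K$ has zero measure, so these test functions approximate $f_0\mathbf 1_\K$ and $\mathbf 1_\K$ in norm. The first fact shows that the cloud in $\K$ is unchanged in the limit. The second shows that no other atoms end in $\K$.

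We next show that the other atoms are removed. Their initial occupation is $f_1=f_0(1-\mathbf 1_\K)$, and their mean final occupation is $\bar f=n^{-1}\sum_{j<n}P^jf_1$. Let $f$ be any weak limit point of $\bar f$ as $\varepsilon\to0$. Since $P\bar f-\bar f=(P^nf_1-f_1)/n\to0$, we have $Rf=f$ and hence $f=\Pi f$. Pairing the same identity with a test function of Eq.~(\ref{second}) and dividing by $\delta^2$ gives
\begin{equation}
|\langle\partial_J(D_\Lambda\partial_J\psi)+\kappa Z\psi,\,f\rangle|\le2\|\psi\|\,\|f_1\|/\tau .
\label{transport}
\end{equation}
A second estimate comes from the random sign. For any $v$, put $\Delta v=(v\circ M_+^{-1}-v\circ M_-^{-1})/2$. The parallelogram law gives $\|Pv\|^2\le\|v\|^2-\|\Delta v\|^2$. Summing over $v=P^jf_1$ and using convexity, we find $\|\Delta\bar f\|^2\le\delta^2\|f_1\|^2/\tau$. We pair $\Delta\bar f/\delta$ with $\psi\circ\Phi_{-2\Lambda}$ and use Eq.~(\ref{first}). This shows that the distribution $Xf$ is square integrable over the whole phase space, including the separatrix, with $\|Xf\|^2\le\|f_1\|^2/\tau$. In particular,
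\begin{equation}
4\pi\int D_\Lambda(\partial_Jf)^2\,\mathrm{d}J\,\mathrm{d}\zeta\,\mathrm{d}q\le\|f_1\|^2/\tau .
\label{dirichlet}
\end{equation}

The separatrix acts as an absorbing boundary. Along it, $XH_0$ is, up to a sign and a time shift, the convolution of $g_\Lambda$ with $\dot W$. Both are integrable and nonzero, and $\hat g_\Lambda$ is entire, so the convolution is not identically zero. The vector field $X$ therefore crosses the separatrix transversally somewhere. Because $Xf$ is square integrable, $f$ is continuous along almost every line of $X$ near that point. Since $f=0$ outside, $f\to0$ as $J\to J_s$ for almost all $(\zeta,q)$. The Cauchy--Schwarz inequality then gives
\begin{equation}
f(J)^2\le\int_J^{J_s}\!D_\Lambda(\partial_Jf)^2\,\mathrm{d}J'\int_J^{J_s}\frac{\mathrm{d}J'}{D_\Lambda}.
\label{hardy}
\end{equation}

The last integral is bounded on any compact set $C$ of resonant orbits with $0<J<J_s$, uniformly for large $\Lambda$. To see this, keep only the term $k=1$ in $D_\Lambda$. All orbits between $C$ and the separatrix are resonant, so $\hat g_\Lambda(\Omega)$ is bounded below by a positive constant on them. Since $W$ increases from the inner to the outer turning point,
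\begin{equation}
|W_1|=\frac1\pi\int_0^\pi\sin\theta\;\partial_\theta W\,\mathrm{d}\theta>0 .
\end{equation}
Near the separatrix, an orbit crosses a fixed radial interval inside the well at times, counted from the inner turning point, that are bounded above and away from zero. On that interval $\sin\theta$ is of order $\nu$, so $|W_1|\ge\mathrm{const}\times\nu$. The period diverges only logarithmically at a nondegenerate barrier, and $\int\mathrm{d}J/\nu^2=\int\mathrm{d}h/\nu^3$ is finite. This proves the bound. Equations~(\ref{dirichlet}) and (\ref{hardy}) now give $\int_Cf^2\le\mathrm{const}/\tau$, uniformly for large $\Lambda$.

Take any weak limit point of $f$ as $\Lambda\to\infty$, and then any weak limit point $f_\infty$ as $\tau\to\infty$. The last estimate shows that $f_\infty=0$ on resonant orbits. The diffusion term drops out of Eq.~(\ref{transport}), since $f_\infty$ vanishes where $\Omega<\Omega_c$ and $D_\infty$ vanishes where $\Omega>\Omega_c$. Hence $\langle Z\psi,f_\infty\rangle=0$ for every test function, and $f_\infty$ is constant along axial orbits. Every such orbit outside $\K$ passes through the resonant region, so $f_\infty=0$ outside $\K$. As this holds for all limit points, the mean number of atoms from $f_1$ that end in any bounded region outside $\K$ tends to zero. At fixed $L\ne0$ the trapped region is bounded. Together with the protection of $\K$, this proves Eq.~(\ref{main}).

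We can now shape the cut by choosing $\beta$. Consider an atom near the trap bottom with axial turning point $\zeta_t$. By Eq.~(\ref{H0}), its energy is $\E=\E_\perp+\E_z+O(\E^2)$, where $\E_\perp=1+h$ and $\E_z=(1+\beta)\zeta_t^2$. By Eq.~(\ref{soft}), the lowest radial frequency on its orbit is
\begin{equation}
\frac{\nu}{1+\zeta_t^2}=2\left[1-\frac38\,\E_\perp-\frac{\E_z}{1+\beta}+O(\E^2)\right].
\end{equation}
The two coefficients are equal when
\begin{equation}
\beta=5/3 .
\end{equation}
The noise then selects on total energy, although it drives the radial motion. Set $\Omega_c=2(1-3\E_c/8)$ with $\E_c$ small. Equation~(\ref{Qbound}) and the inequality $\zeta_t^2\le2/\Omega_c-1$ confine $\K$ to energies of order $\E_c$, so the expansion applies throughout $\K$. For some constant $C_1$,
\begin{equation}
\{\E\le\E_c-C_1\E_c^2\}\subset\K\subset\{\E\le\E_c+C_1\E_c^2\}.
\end{equation}

The retained cloud differs from the optimal cloud of the same atom number only within this shell. Because $f_0$ is nonincreasing, the shell holds a fraction $O(\E_c)$ of the atoms, and its energy width is $O(\E_c^2)$. With units restored, \emph{the energy per particle of $f_0\mathbf 1_\K$ exceeds the bound~(\ref{bound}) by only $O(\E_c^3/U_0^2)$.} In the deep-trap limit the bound is thus attained at every retained fraction. The final occupation then depends only on total energy, so the three directions are cooled equally without any collisions.

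For a Fermi function with $\alpha=\mu/k_BT$ in this limit, let $x=\E_c/k_BT$ and $I_k(x)=\int_0^xy^k\,\mathrm{d}y/(e^{y-\alpha}+1)$. Then
\begin{equation}
\frac{N}{N_0}=\frac{I_2(x)}{I_2(\infty)},\qquad
\frac{E}{E_F}=\frac{I_3(x)}{3^{1/3}I_2(x)^{4/3}} .
\label{curve}
\end{equation}
The value $\alpha=0.45$ matches the initial energy $1.60\,E_F$ of Ref.~\cite{Li}, and Table~\ref{tab} lists the outcome. The knife passes $1.3\,E_F$ with about $70\%$ of the atoms still present. As the cut is lowered, $E/E_F$ tends to $\frac34(1+e^{-\alpha})^{1/3}=0.88$, compared with $0.75$ in the ground state.

\begin{table}[tb]
\caption{Retained fraction and final energy from Eq.~(\ref{curve}) for $\alpha=0.45$. In each column, no collisionless method gives a lower energy at the same atom number.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\E_c/k_BT$ & $\infty$ & 4 & 3 & 2 & 1 & $\to0$\\
$N/N_0$ & 1 & 0.73 & 0.52 & 0.26 & 0.053 & $\to0$\\
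$E/E_F$ & 1.60 & 1.31 & 1.20 & 1.08 & 0.97 & 0.88
\end{tabular}
\end{ruledtabular}
\end{table}

The required trap is an ordinary one. For $^6$Li in a single beam with the wavelength ($1.06\,\mu$m), waist ($37\,\mu$m), and total depth ($5.6\,\mu$K) of Ref.~\cite{Li}, one finds $\omega_r=2\pi\times760$ Hz and $\varepsilon=4.6\times10^{-3}$. The condition $\beta=5/3$ calls for a magnetic axial frequency of $2\pi\times6.3$ Hz. The harmonic heating formula~\cite{Savard} gives a rate of order $10\,\mathrm{s}^{-1}$ for $5\%$ rms noise spread over $1.3$ kHz, which suggests removal on a time scale of seconds. This last figure is only an estimate. Equation~(\ref{main}) is a limit theorem and gives no error bar at a particular $\varepsilon$. Its derivation also uses axial symmetry, so it does not cover the crossed-beam geometry. Evaporation with collisions~\cite{Jiao} is not subject to Eq.~(\ref{bound}) and can reach lower energies.

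In conclusion, we have shown that weak band-limited intensity noise expels the hot atoms from an elongated Gaussian-beam trap and preserves the cold ones, with the mean depth held fixed. With a suitable magnetic curvature, it extends parametric cooling from one axis to all three and reaches the limit of collisionless cooling in a deep trap. The method makes no use of internal transitions, so it may also suit trapped molecules. Combining the knife with elastic collisions, while $\Omega_c$ is swept upward, is a natural next step toward forced evaporation at constant stiffness.

\begin{thebibliography}{99}
\bibitem{KvD} W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. \textbf{37}, 181 (1996).
\bibitem{Clement} J.-F. Cl\'ement \emph{et al.}, Phys. Rev. A \textbf{79}, 061406(R) (2009).
\bibitem{Hung} C.-L. Hung, X. Zhang, N. Gemelke, and C. Chin, Phys. Rev. A \textbf{78}, 011604(R) (2008).
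\bibitem{Jiao} B. Jiao, S. Peng, Q. Peng, S. Liu, M. Gan, J. Li, and L. Luo, arXiv:2601.01732 (2026).
\bibitem{Lopes} R. Lopes, arXiv:2103.17188 (2021).
\bibitem{Poli} N. Poli, R. J. Brecha, G. Roati, and G. Modugno, Phys. Rev. A \textbf{65}, 021401(R) (2002).
\bibitem{Kumakura} M. Kumakura, Y. Shirahata, Y. Takasu, Y. Takahashi, and T. Yabuzaki, Phys. Rev. A \textbf{68}, 021401(R) (2003).
\bibitem{Li} J. Li, J. Liu, W. Xu, L. de Melo, and L. Luo, Phys. Rev. A \textbf{93}, 041401(R) (2016); arXiv:1512.01277.
\bibitem{LiJove} J. Li, L. F. de Melo, and L. Luo, J. Vis. Exp. \textbf{121}, e55409 (2017).
\bibitem{vdM} S. van der Meer, \emph{Stochastic extraction, a low-ripple version of resonant extraction}, CERN report PS/AA/78-6 (1978).
\bibitem{Kelley} P. E. Kelley, \emph{Mass spectrometry method using notch filter}, patent application WO92/16009 (1992).
\bibitem{Savard} T. A. Savard, K. M. O'Hara, and J. E. Thomas, Phys. Rev. A \textbf{56}, R1095 (1997).
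\bibitem{Khas} R. Z. Khas'minskii, Theory Probab. Appl. \textbf{11}, 390 (1966).
\bibitem{Gomez} C. Gomez, G. Iyer, H. Le, and A. Novikov, arXiv:2107.07363 (2021).
\bibitem{Ryan} J. M. Ryan, K. Jonas, and C. Monroe, arXiv:2610.09047 (2026).
\bibitem{Gardner} C. S. Gardner, Phys. Fluids \textbf{6}, 839 (1963). For trapped atoms, see also W. Ketterle and D. E. Pritchard, Phys. Rev. A \textbf{46}, 4051 (1992).
\bibitem{Henon} M. H\'enon, Ann. Astrophys. \textbf{22}, 126 (1959).
\bibitem{Krengel} U. Krengel, \emph{Ergodic Theorems} (de Gruyter, Berlin, 1985), Chap.~1.
\end{thebibliography}

\end{document}
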